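\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}[1][Proof]{\par\medskip\noindent{\bf #1.} }{\ {\bf q.e.d.}\par\medskip}

\title{\bf A converse to the virial theorem for scalar solitons in curved space-time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Derrick's virial theorem forbids static scalar solitons with a positive
potential in flat space of dimension three or more, but it is known to fail
in some curved space-times. In which ones does it fail? We answer this for
all static, horizonless backgrounds that are spatially closed or
asymptotically flat, with no symmetry assumption. Either there is a
non-Killing vector field obeying two linear differential inequalities, and
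then no positive potential has a soliton, or there is none, and then some
positive potential has one. The number of fields needed depends only on the
dimension. In spherical symmetry in $3+1$ dimensions, with lapse $\alpha$ and
area radius $R$, solitons exist exactly when $\alpha R$ or $\alpha R^2$
decreases somewhere, and stable solitons exactly when $\alpha R^2$ does. We
also prove that three sufficiently compact charged dust stars support a
soliton if and only if they are not collinear.
\end{abstract}

\section{Introduction}

A soliton is a lump of field energy that stays at rest, held together by the
non-linearity of its equation. On a line, one scalar field is enough to make
one. In flat space of dimension $n\ge3$ no number of scalar fields is enough
if the potential $U$ is non-negative. This is the virial theorem of Derrick
\cite{Derrick}: the energy must be stationary under dilations, so
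\[
(n-2)\int\tfrac12|d\phi|^2+n\int U(\phi)=0,
\]
and $\phi$ is constant.

Gonz\'alez and Sudarsky \cite{GS} asked whether the theorem survives in
curved space-time. They found a numerical counterexample, with
$U=(\phi^2-1)^2$, in the Einstein static universe. Its excited states were
studied in \cite{Hartmann}, and the existence, uniqueness and instability of
the lowest solution are proved in \cite{CGGM}. Alestas and Perivolaropoulos
\cite{AP} gave a condition for a spherical domain wall to be metastable in a
spherical background. In the other direction, scaling arguments in curved
space were developed in \cite{Palmer,CR,Mandal}. Carloni and Rosa \cite{CR}
argued that the flat conclusion persists on general static backgrounds; the
examples below show that it does not. It is also well known that the dilation
can be replaced by other vector fields \cite{PS,Reichel}.

These works provide examples and obstructions. To our knowledge, no
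condition has been shown to be both necessary and sufficient on a general
background. We give one here: \emph{the virial argument is the only
obstruction to the existence of solitons.}

Consider a smooth static space-time
\[
ds^2=-\alpha^2dt^2+\gamma,\qquad \alpha>0,
\]
whose space $M$ is connected, has no boundary and has dimension $n\ge3$.
Throughout, $M$ is either compact or asymptotically flat. The latter means
that $M$ is the union of a compact set and an end $\{x\in\R^n:|x|\ge R_0\}$
on which $|x|^k\partial^k(\gamma_{ij}-\delta_{ij})$ and
$|x|^k\partial^k(\alpha-1)$ tend to zero for $k=0,1,2$. Put
\[
g=\alpha^{2/(n-2)}\gamma,\qquad \rho=\alpha^{-2/(n-2)} .
\]
Norms, derivatives and integrals will refer to $g$. For $N$ minimally coupled
fields $\phi:M\to\R^N$ on this fixed background, the static energy and the
field equation are
\begin{equation}\label{eq}
W[\phi]=\int_M\Big(\tfrac12|d\phi|^2+\rho\,U(\phi)\Big),\qquad
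\Delta\phi=\rho\,\nabla U(\phi).
\end{equation}
A \emph{positive potential} is a smooth $U:\R^N\to[0,\infty)$ with isolated
zeros. A \emph{soliton} is a smooth non-constant solution of (\ref{eq}) whose
energy density decays faster than every power of $|x|$. The decay condition
is empty when $M$ is compact, and automatic when $\phi$ tends to a
non-degenerate zero of $U$.

For a locally integrable vector field $X$ define the distributions
\[
(DX)_{ij}=\nabla_{(i}X_{j)},\qquad \sigma=\dv X,\qquad
P(X)=\sigma g-2DX,\qquad \mu=\dv(\rho X).
\]
We call $X$ a \emph{virial field} if
\begin{equation}\label{vir}
P(X)\ge0\quad\text{as a quadratic form},\qquad \mu\ge0 .
\end{equation}
In flat space the dilation $X=x$ is one, with $P=(n-2)g$ and $\mu=n$. We call
$X$ \emph{trivial} if $DX=0$ and $X\rho=0$, that is, if it is a Killing field
of the space-time. The trivial fields on $M$ form a finite-dimensional space
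$\mathcal K$.

\begin{theorem}\label{main}
The following statements are equivalent.
\begin{enumerate}
\item[(i)] For some $N$, some positive potential has a soliton.
\item[(ii)] Every virial field on $M$ is trivial.
\item[(iii)] For $N=3n^2+13n+1$ there is a positive potential $U(y)$ that
vanishes only at $y=0$, equals $\frac12|y|^2$ near $0$ and outside a compact
set, and has an exponentially decaying soliton.
\end{enumerate}
\end{theorem}

In $3+1$ dimensions, therefore, 67 fields always suffice. The main content is
(ii)$\Rightarrow$(iii). The idea of choosing first the stress tensor, then
the field by Nash's embedding theorem, and last the potential is due to Tao
\cite{Tao}, who used it for blow-up in Minkowski space. The use of the
Hahn--Banach theorem to turn the absence of an obstruction into existence is
in the spirit of Sullivan \cite{Sullivan}. The further ingredients here are a
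Harnack inequality for virial fields and a construction that joins the
solution exactly to a free massive field at infinity.

After the proof we work out the criterion for all spherically symmetric
stars, including the question of stability (Theorem \ref{sph}), and for a
family of space-times without symmetry (Theorem \ref{MP}).

\section{The model}

\subsection{The virial theorem}

For a symmetric tensor $h$ put $F(h)=\dv\big(h-\frac12(\tr h)g\big)$. For any
smooth $\phi$,
\begin{equation}\label{stress}
F(h)=\Delta\phi\cdot d\phi\qquad\text{when }
h_{ij}=\partial_i\phi\cdot\partial_j\phi .
\end{equation}
If $h$ and a function $v$ are smooth with compact support, integration by
parts gives
\begin{equation}\label{dual}
\int X\cdot\big(F(h)-\rho\,dv\big)=\tfrac12\int h\cdot P(X)+\int v\,\mu .
\end{equation}

Suppose that $P(X)\ge0$. Since $\tr P(X)=(n-2)\sigma$, the distribution
$\sigma$ is a non-negative measure, and $DX$ is a measure with
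$|DX|\le C\sigma$. So $X$ has locally bounded deformation. We use two facts
about such fields on a Euclidean ball \cite{TS,Temam}. First, the $L^1$
distance from $X$ to the infinitesimal rigid motions is at most a constant
times the total mass of $\partial_{(i}X_{j)}$. Second, a family for which
this mass and the $L^1$ norm are bounded is precompact in $L^1$.

\begin{lemma}\label{har}
Consider fields with $P(X)\ge0$ on the domain indicated.
\begin{enumerate}
\item[(a)] There are $\epsilon_0,C>0$, depending only on $n$, such that on
the coordinate ball $B_5$ with a metric $\|g-\delta\|_{C^2}\le\epsilon_0$,
\[
\int_{B_2}|X|\le C\int_{B_1}|X| .
\]
\item[(b)] On a connected open set containing a ball $B$ and a compact set
$K$, we have $\int_K|X|\le C\int_B|X|$, with $C$ independent of $X$. A
sequence bounded in $L^1(B)$ is precompact in $L^1_{\rm loc}$.
\item[(c)] On an asymptotically flat $M$, the integral $\int_{|x|\le R}|X|$
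grows at most like a power of $R$.
\item[(d)] The measure $\sigma$ gives no mass to any smooth hypersurface.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $r$ be the $g$-distance from the origin. For small $\epsilon_0$ it is
smooth on $0<r<4$, differs from $|x|$ by at most ten per cent, and satisfies
$0<\Delta r\le\kappa$ on $\frac12\le r\le3$, where $\kappa=\kappa(n)$. Let
$a(r)=\exp(-\Lambda/(3-r))$ for $r<3$ and $a=0$ for $r\ge3$. The tensor
\[
T=a\,g-(a+b)\,dr\otimes dr
\]
has divergence $-\big(\partial_rb+(a+b)\Delta r\big)dr$. Define $b$ by
requiring this to vanish along each ray, with $b=0$ for $r\ge3$. Since
$-a'\ge\Lambda a/9$, on $\frac12\le r\le3$ we have
\[
0\le b\le\kappa e^{3\kappa}\int_r^3a
\le\frac{9\kappa e^{3\kappa}}{\Lambda}\,a\le\frac a2
\]
for a suitable $\Lambda=\Lambda(n)$. The hypothesis gives
$DX(\partial_r,\partial_r)\le\sigma/2$, and therefore
\[
T\cdot DX\ge\tfrac12(a-b)\sigma\ge\tfrac14a\sigma .
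\]
Let $\chi(r)\ge0$ be smooth, zero for $r\le\frac12$ and one for
$r\ge\frac34$. Then $\dv(\chi T)$ is bounded and supported in $B_1$. Pairing
$\chi T$ with $DX$ gives
$\sigma(\{\frac34\le r\le\frac52\})\le C\int_{B_1}|X|$. The same bound holds
for $\sigma(\{r\le\frac34\})$, by testing $\sigma=\dv X$ with a bump function
supported in $B_1$. Hence $|DX|(B_2)\le C\int_{B_1}|X|$.

Now $\partial_{(i}X_{j)}=(DX)_{ij}+\Gamma^k_{ij}X_k$, and a rigid motion is
controlled by its restriction to $B_1$. The first fact above gives
\[
\int_{B_2}|X|\le C\int_{B_1}|X|+C\epsilon_0\int_{B_2}|X| ,
\]
and the last term is absorbed when $\epsilon_0$ is small.

(b) Call a point controlled if the inequality holds with $K$ a neighbourhood
of it. The controlled points form a non-empty open set. Let $x$ be a point of
the domain in its closure. In normal coordinates at $x$, part (a) applies
after rescaling to all small balls near $x$. Start with a small ball about a
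nearby controlled point and double it until it contains $x$. This shows that
$x$ is controlled, so all points are. A local $L^1$ bound on $X$ gives a
local bound on $\sigma$ and hence on $DX$. Precompactness follows from the
second fact above.

(c) Let $I(R)$ be the integral, including the compact core. For large $R$,
part (a) applies after rescaling to the balls of radius $R/11$ centred on
$|x|=10R/11$. They lie in $|x|\le R$, and a bounded number of their doubles
cover $R\le|x|\le\frac{23}{22}R$. So $I(\frac{23}{22}R)\le C\,I(R)$, and we
iterate.

(d) Write the hypersurface locally as $z=0$, with $dz\ne0$. Take non-negative
bump functions $\eta$ on $M$ and $\chi$ on $\R$, with $\chi(0)=1$, and set
\[
T_\epsilon=\eta\,\chi(z/\epsilon)\big(|dz|^2g-dz\otimes dz\big).
\]
The terms with $\chi'$ cancel in $\dv T_\epsilon$, which is therefore
uniformly bounded and supported where $z=O(\epsilon)$. So
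$\int T_\epsilon\cdot DX\to0$. On the other hand,
$T_\epsilon\cdot DX\ge\frac12\eta\,\chi(z/\epsilon)|dz|^2\sigma$.
\end{proof}

\begin{lemma}\label{triv}
A virial field on $M$ with $\mu=0$ is trivial.
\end{lemma}

\begin{proof}
In this case $\rho\sigma=-X\rho$ is locally integrable. Let $\beta$ be a
smooth non-decreasing function that vanishes near $1$. Then $\beta(\rho)$ has
compact support, so
\[
0=\int\rho\,X\big(\beta(\rho)\big)=-\int\rho^2\beta'(\rho)\,\sigma .
\]
As $\sigma\ge0$ and $\beta$ is arbitrary, $\sigma=0$ almost everywhere on
$\{\rho\ne1\}$. On $\{\rho=1\}$ we have $d\rho=0$ almost everywhere, and
again $\sigma=0$. Thus $DX=0$ and $X\rho=0$.
\end{proof}

On a compact $M$ the total mass of $\mu$ is zero, so (ii) always holds. This
accounts for the existence of solitons in the Einstein universe.

\begin{proof}[Proof of Theorem \ref{main}, (i)$\Rightarrow$(ii)]
Let $\phi$ be a soliton, $h_{ij}=\partial_i\phi\cdot\partial_j\phi$, and $X$
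a virial field. By (\ref{eq}) and (\ref{stress}),
$F(h)=\rho\,d(U(\phi))$. Apply (\ref{dual}) to $\chi h$ and $\chi U(\phi)$,
where $\chi$ cuts off between $|x|=R$ and $|x|=2R$, or $\chi=1$ if $M$ is
compact. The left side is at most a constant times the integral of
$|d\chi||X|$ against the energy density. It tends to zero by Lemma
\ref{har}(c). Both terms on the right are non-negative, so
\[
\int U(\phi)\,\mu=0 .
\]
Thus $\mu$ is carried by the countably many sets $\{\phi=c\}$ with $U(c)=0$.

For such $c$ we have $\nabla U(c)=0$, so $|\Delta(\phi-c)|\le C|\phi-c|$
locally. By Aronszajn's theorem \cite{Aronszajn}, a vector function obeying
such an inequality on a connected manifold is identically zero if it has a
zero of infinite order. As $\phi$ is not constant, at each point of
$\{\phi=c\}$ some derivative (of order $\ge0$) of a component of $\phi-c$
vanishes with non-zero gradient. Hence $\{\phi=c\}$ lies in countably many
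smooth hypersurfaces. By Lemma \ref{har}(d) these are null sets for
$\mu=\rho\sigma+X\rho$. So $\mu=0$, and Lemma \ref{triv} applies.
\end{proof}

If $X=O(|x|)$, this proof needs only finite energy in place of rapid decay.

\subsection{The converse}

Since (iii)$\Rightarrow$(i) is immediate, it remains to construct the soliton.

\begin{proof}[Proof of Theorem \ref{main}, (ii)$\Rightarrow$(iii)]
\emph{Step 1: reduction to a bounded region.} We claim that there is a
smooth, connected, relatively compact open set $\Omega$ such that every
virial field on $\Omega$ is the restriction of an element of $\mathcal K$.

If $M$ is compact, take $\Omega=M$. Otherwise, exhaust $M$ by such sets
$\Omega_j$, all containing a ball $B$, and suppose that a field $X_j$
violates the claim on each $\Omega_j$. Subtract from $X_j$ its nearest
element of $\mathcal K$ in $L^1(B)$. The result is a non-zero virial field,
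so by Lemma \ref{har}(b) it is non-zero on $B$. Normalize it so that its norm
in $L^1(B)$, which is also its distance to $\mathcal K$, equals one. By Lemma
\ref{har}(b), a subsequence converges in $L^1_{\rm loc}(M)$. The limit is a
virial field at distance one from $\mathcal K$, contrary to (ii).

\medskip
\emph{Step 2: approximate balance of forces.} Fix $p\in(n,\infty)$. Let
$\mathcal E$ be the Banach space of $L^p$ one-forms on $\Omega$ whose
integral against every element of $\mathcal K$ is zero. Let
\[
\mathcal C=\{F(h)-\rho\,dv:\ h\ge0,\ v\ge0,\
\text{smooth with compact support in }\Omega\}.
\]
This is a convex cone, contained in $\mathcal E$ by (\ref{dual}). It is dense
in $\mathcal E$. Otherwise the Hahn--Banach theorem would give a vector field
$X\in L^{p'}(\Omega)$ that is non-negative on $\mathcal C$ and negative on
some element of $\mathcal E$. By (\ref{dual}), $X$ would be a virial field on
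$\Omega$. By Step 1 it would lie in $\mathcal K$, and so vanish on
$\mathcal E$.

\medskip
\emph{Step 3: a massive field that separates points.} For
$s\in L^p(\Omega;\R^m)$, extended by zero, let $u=Gs$ be the unique solution
in $H^1(M)$ of
\[
\Delta u-\rho u=s .
\]
By the standard elliptic estimates, $G$ is bounded into $L^\infty(M)$ and
into $W^{2,p}$ of each compact set, and so it is compact into $C^1$ of each
compact set. Comparison with $e^{-|x|/2}$ and interior estimates show that
$u$ and $du$ decay exponentially.

Let $M^+=M\cup\{\infty\}$ be the one-point compactification, with $\infty$
isolated if $M$ is compact, and put $u(\infty)=0$. Say that $u$
\emph{separates} if $du$ is injective on $\overline\Omega$ and
$u(x)\ne u(y)$ for all $x\in\overline\Omega$ and $y\in M^+\setminus\{x\}$. By
compactness, this property persists under perturbations that are uniformly
small on $M$ and $C^1$-small near $\overline\Omega$.

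There is an $s_0\in C_c^\infty(\Omega;\R^{2n+1})$ for which $u_0=Gs_0$
separates. Indeed, as $z\to x$, the Green function $G(x,z)$ and its gradient
are asymptotic to those of $-c_n\,{\rm dist}(x,z)^{2-n}$. Let
$x\in\overline\Omega$. Given $y\ne x$, we have $G(x,z)\ne G(y,z)$ for
$z\in\Omega$ near $x$, where $G(\infty,z)=0$. Given a vector $\xi\ne0$ at
$x$, we have $\xi\cdot\partial_xG(x,z)\ne0$ when $z\in\Omega$ approaches $x$
in a direction not orthogonal to $\xi$. A bump function near $z$ thus
separates the given pair or detects the given vector.

Finitely many such sources make $du$ injective on $\overline\Omega$, and so
separate nearby pairs. Finitely many more separate the remaining compact set
of pairs. Finally we reduce their number $m$ by Whitney's argument. The
directions of the vectors $u(x)-u(y)$ and $du(\xi)$ depend on at most $2n$
parameters. As long as $m>2n+1$, we can project along a line that contains
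none of them.

\medskip
\emph{Step 4: exact balance of forces.} Consider the bounded quadratic map
\[
\Phi(s)=s\cdot d(Gs)
\]
from $L^p(\Omega;\R^{2n+1})$ to $L^p$ one-forms. For $s\in C^\infty_c$ and
$u=Gs$,
\begin{equation}\label{Phi}
\Phi(s)=\Delta u\cdot du-\rho\,d\big(\tfrac12|u|^2\big).
\end{equation}
By (\ref{stress}), (\ref{dual}) and the cut-off argument used above, this
integrates to zero against $\mathcal K$. By density, $\Phi$ takes all its
values in $\mathcal E$.

For a one-form $\theta\in L^p(\Omega)$ put
$J\theta=g^{ij}\theta_i\partial_ju_0$. The derivative of
$\theta\mapsto\Phi(s_0+J\theta)$ at zero is
\[
\theta\longmapsto J\theta\cdot du_0+s_0\cdot d(GJ\theta).
\]
The first term is an isomorphism of the $L^p$ one-forms, because $du_0$ is
injective on $\overline\Omega$. The second is compact. So the derivative is
Fredholm, and its range is closed and of finite codimension in $\mathcal E$.
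By Step 2 we can choose $c_1,\dots,c_d\in\mathcal C$ spanning a complement.
Then
\[
\Psi(\theta,t)=\Phi(s_0+J\theta)+\sum_{i=1}^dt_ic_i
\]
is a submersion into $\mathcal E$ at $\theta=0$, $t=(1,\dots,1)$.

Take a neighbourhood of this point on which all $t_i$ are positive,
$u=G(s_0+J\theta)$ separates, and the pointwise linear map
$\theta'\mapsto J\theta'\cdot du$ is invertible on $\overline\Omega$. By the
implicit function theorem, its image under $\Psi$ contains a non-empty open
set $O\subset\mathcal E$. By Step 2 there is a $c_0\in\mathcal C$ with
$-c_0\in O$.

Write $c_i=F(h_i)-\rho\,dv_i$ for $0\le i\le d$, and take
$\eta\in C_c^\infty(\Omega)$ equal to one on the supports of all the $h_i$.
For small $\epsilon>0$, the form
$-c_0-\epsilon F(d\eta\otimes d\eta+\eta^2g)$ is still in $O$. So it equals
$\Psi(\theta,t)$ at some point of our neighbourhood. With $s=s_0+J\theta$ and
$u=Gs$, this says
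\begin{equation}\label{bal}
s\cdot du+F(h)-\rho\,dv=0,
\end{equation}
where
\[
v=v_0+\sum t_iv_i\ge0,\qquad
h=\epsilon\,d\eta\otimes d\eta+\eta^2\hat g,\qquad
\hat g=\epsilon g+h_0+\sum t_ih_i>0 .
\]

The source $s$ is smooth. Indeed, (\ref{bal}) reads
$J\theta\cdot du=\rho\,dv-F(h)-s_0\cdot du$, which can be solved pointwise
for $\theta$. So $\theta$ has compact support in $\Omega$ and is as regular
as $du$. We start from $u\in C^{1,\delta}$ with $\delta=1-n/p$. If
$u\in C^{k,\delta}$, then $s\in C^{k-1,\delta}$, and so
$u\in C^{k+1,\delta}$.

\medskip
\emph{Step 5: the field.} Nash's theorem \cite{Nash} embeds every smooth
compact Riemannian $n$-manifold isometrically in $\R^q$, where
$q=n(3n+11)/2$. Apply it to $(\overline\Omega,\hat g)$, after extending the
metric to a closed manifold. Then wind each coordinate line of $\R^q$
isometrically around a circle of radius $\sqrt{\epsilon/q}$. This gives
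$\Theta:\overline\Omega\to\R^{2q}$ with $|\Theta|^2=\epsilon$ and
$\partial_i\Theta\cdot\partial_j\Theta=\hat g_{ij}$. The compactly supported
map $\psi=\eta\Theta$ then has $\partial_i\psi\cdot\partial_j\psi=h_{ij}$.
Put
\[
\phi=(u,\psi),\qquad V=\tfrac12|u|^2+v .
\]
The map $\phi$ has $2n+1+2q=N$ components and separates, and $V>0$ on
$\overline\Omega$. By (\ref{stress}), (\ref{Phi}) and (\ref{bal}),
\begin{equation}\label{comp}
\Delta\phi\cdot d\phi=\rho\,dV .
\end{equation}
Outside a compact set $K\subset\Omega$ we have $V=\frac12|\phi|^2$ and
$\Delta\phi=\rho\phi$.

\medskip
\emph{Step 6: the potential.} On $\Omega$ define
\[
f_0=\log\frac{2V}{|\phi|^2},\qquad
w=\frac{\Delta\phi}{\rho V}-\frac{2\phi}{|\phi|^2}.
\]
Both vanish outside $K$, and (\ref{comp}) gives $w\cdot d\phi=df_0$.

For small $\ell$, the points $\phi(x)+\nu$, with $x\in\Omega$, $\nu$ normal
to the image of $d\phi(x)$ and $|\nu|<\ell$, form a tubular neighbourhood of
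$\phi(\Omega)$. Since $\phi$ separates, we may also take $\ell$ smaller than
the distance between the disjoint compact sets $\phi(K)$ and
$\phi(M^+\setminus\Omega)$. Set
\[
f(\phi(x)+\nu)=\chi(|\nu|)\big(f_0(x)+w(x)\cdot\nu\big),
\]
where $\chi$ is smooth, equal to one near $0$ and zero beyond $\ell/2$.
Extended by zero, $f$ is smooth with compact support. It vanishes near
$\phi(M^+\setminus\Omega)$, a set that contains $0$. On $\Omega$ we have
$f(\phi)=f_0$ and $\nabla f(\phi)=w$: the normal components agree by
construction, and the tangential ones because $w\cdot d\phi=df_0$.

Finally let
\[
U(y)=\tfrac12|y|^2e^{f(y)} .
\]
On $\Omega$ we get
$\nabla U(\phi)=V(2\phi/|\phi|^2+w)=\Delta\phi/\rho$. Outside $\Omega$ we get
$\nabla U(\phi)=\phi=\Delta\phi/\rho$. So $\phi$ is an exponentially decaying
soliton, and $U$ has the properties stated in (iii).
\end{proof}

\subsection{Spherical symmetry}

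Let $M=\R^n$ carry a smooth, rotation invariant, asymptotically flat metric
\begin{equation}\label{star}
ds^2=-\alpha(r)^2dt^2+dr^2+R(r)^2d\omega^2,
\end{equation}
where $d\omega^2$ is the metric of the unit sphere. No symmetry is imposed on
the fields. A soliton is called (linearly) \emph{stable} if the second
variation
\[
Q(\zeta)=\int\big(|d\zeta|^2+\rho\,U''(\phi)(\zeta,\zeta)\big)
\]
is non-negative for all $\zeta\in C_c^\infty(M;\R^N)$.

\begin{theorem}\label{sph}
In the space-time (\ref{star}):
\begin{enumerate}
\item[(a)] Some positive potential has a soliton if and only if
$(\alpha R^{n-2})'$ or $(\alpha R^{n-1})'$ is negative somewhere.
\item[(b)] Some positive potential has a stable soliton if and only if
$(\alpha R^{n-1})'$ is negative somewhere. One can then take $N=1$ and
$U=\lambda(\phi^2-1)^2$, for any sufficiently large $\lambda$.
\end{enumerate}
\end{theorem}

The existence half of (b) is the domain wall mechanism of \cite{AP}, made
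rigorous in the manner of Kohn and Sternberg \cite{KS}. The other half shows
that no system of fields gives a stable soliton where this mechanism fails.
Its proof uses the averaging over conformal vector fields of \cite{LS,Xin}
and a radial monotonicity argument like that of \cite{Sudarsky}.

\begin{proof}
Put $A=\alpha R^{n-1}$ and write $g=d\tau^2+S^2d\omega^2$. Then
$S^{n-2}=\alpha R^{n-2}$ and $A^2=\rho S^{2n-2}$. Let a dot denote $d/d\tau$,
and put $k=\dot S/S$.

(a) For $X=\xi(\tau)\partial_\tau$, the conditions (\ref{vir}) read
\begin{equation}\label{rad}
(n-1)k\xi-\dot\xi\ge0,\quad
\dot\xi+(n-3)k\xi\ge0,\quad
\dot\xi+\Big((n-1)k+\frac{\dot\rho}{\rho}\Big)\xi\ge0 .
\end{equation}
If $\dot S\ge0$ and $\dot A\ge0$, then $\xi=S^{n-1}$ satisfies them. It gives
a non-trivial virial field, so there are no solitons.

Conversely, suppose that there are no solitons. By Theorem \ref{main} and
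Lemma \ref{triv}, there is a virial field with $\mu\ne0$. Its average over
$O(n)$ is a radial virial field, still with $\mu\ne0$. By the first two
inequalities in (\ref{rad}), $\xi$ is locally absolutely continuous on
$\tau>0$, with $|\dot\xi|\le C|\xi|$ locally. So $\xi$ never vanishes there.
Adding the first inequality to each of the others gives $\dot S\xi\ge0$ and
$\dot A\xi\ge0$. Near the centre $\dot S>0$, so $\xi>0$. Hence $S$ and $A$
are non-decreasing.

(b) We first show that a stable soliton is radial. Let $Y_1,\dots,Y_n$ be the
coordinate functions on the unit sphere, and put
$w_a=\langle\nabla_\omega Y_a,\nabla_\omega\phi\rangle$. Then
$\sum Y_aw_a=0$ and
$\sum|w_a|^2=|\nabla_\omega\phi|^2\le S^2|d\phi|^2$. The Hessian of $Y_a$ is
$-Y_a\,d\omega^2$, so Bochner's formula gives
\[
\Delta_\omega w_a=\langle\nabla_\omega Y_a,\nabla_\omega\Delta_\omega\phi\rangle
+(n-3)w_a-2Y_a\Delta_\omega\phi .
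\]
With $L=-\Delta+\rho\,U''(\phi)$, differentiation of (\ref{eq}) therefore
gives, away from the centre,
\[
Lw_a=S^{-2}\big(2Y_a\Delta_\omega\phi-(n-3)w_a\big).
\]
Let $\eta_j$ be the usual cut-offs at $\tau\sim1/j$ and $\tau\sim j$. Then
\[
\sum_aQ(\eta_jw_a)
=\int\Big(|d\eta_j|^2-\frac{n-3}{S^2}\,\eta_j^2\Big)|\nabla_\omega\phi|^2
\le o(1).
\]
Since $Q\ge0$, each $Q(\eta_jw_a)$ tends to zero, and the Cauchy--Schwarz
inequality for $Q$ gives $Lw_a=0$. Hence
$0=\sum Y_aLw_a=2S^{-2}\Delta_\omega\phi$, and $\phi$ is radial.

A radial soliton obeys $\phi''+(A'/A)\phi'=\nabla U(\phi)$. The function
$E=\frac12|\phi'|^2-U(\phi)$ satisfies
\[
E'=-(A'/A)|\phi'|^2,\qquad E(0)\le0,\qquad E(\infty)=0 .
\]
If $A'\ge0$, it follows that $E\equiv0$. Then $\phi'=0$ near the centre,
where $A'>0$, and $\phi$ is constant by uniqueness for the ordinary
differential equation. So a stable soliton requires $A'<0$ somewhere.

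Now suppose that $A'<0$ somewhere. Since $A\to\infty$, there are
$0<r_1<r_2<r_3$ with $A(r_2)<\min\{A(r_1),A(r_3)\}$. Minimize
\[
W_\lambda=\int_0^\infty A\Big(\tfrac12\phi'^2+\lambda(\phi^2-1)^2\Big)dr
\]
subject to $\phi(r_1)\le0\le\phi(r_3)$. Truncation and lower semicontinuity
give a minimizer with $|\phi|\le1$. The trial function
$\tanh(\sqrt{2\lambda}\,(r-r_2))$ shows that
\begin{equation}\label{up}
\min W_\lambda\le\sqrt{2\lambda}\,\big(\tfrac43A(r_2)+o(1)\big)
\qquad(\lambda\to\infty).
\end{equation}

Fix an interval $I$ centred at $r_1$ with $\min_IA>A(r_2)$. By (\ref{up}),
$\int_I(1-\phi^2)^2\to0$, so each half of $I$ contains a point where
$|\phi|=1-o(1)$. If $\phi(r_1)=0$, then
\[
W_\lambda\ge\sqrt{2\lambda}\int_IA\,|\phi'|(1-\phi^2)\,dr
\ge\sqrt{2\lambda}\,\big(\tfrac43\min_IA-o(1)\big),
\]
which contradicts (\ref{up}). The same holds at $r_3$. So for large $\lambda$
we have $\phi(r_1)<0<\phi(r_3)$, and the constraints are inactive.

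Thus $\phi$ is a bounded weak solution of (\ref{eq}) with finite energy, and
is therefore smooth. Its gradient is bounded, so it tends to $1$ or $-1$, and
it does so exponentially because these zeros of $U$ are non-degenerate. The
second variation of $W_\lambda$ is non-negative. Applying this to $\zeta$ on
each ray, and adding the non-negative angular gradient term, gives
$Q(\zeta)\ge0$.
\end{proof}

All three possibilities occur in the Bardeen space-time \cite{Bardeen}. Here
$n=3$, $\alpha^2=1-2mR^2(R^2+q^2)^{-3/2}$ and $dr=dR/\alpha$, and there is no
horizon for $0<m/q<3\sqrt3/4\approx1.299$. With $y=R^2/q^2$, the derivatives
$(\alpha R)'$ and $(\alpha R^2)'$ have the signs of
\[
1-\frac mq\,\frac{y(y+4)}{(y+1)^{5/2}}
\qquad\text{and}\qquad
1-\frac{3m}{2q}\,\frac{y(y+2)}{(y+1)^{5/2}} .
\]
These are smallest at $y=2\sqrt6-4$ and $y=\sqrt5-1$. In the horizonless
range, solitons and stable solitons therefore exist exactly when
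\[
\frac mq>\frac{(2\sqrt6-3)^{5/2}}{24-8\sqrt6}\approx1.128
\qquad\text{and}\qquad
\frac mq>\frac{5^{5/4}}6\approx1.246,
\]
respectively.

By contrast, a spherical star in $3+1$ dimensions that obeys the strong
energy condition has no solitons. In the static orthonormal frame,
\[
{\rm Ric}(e_t,e_t)=\frac{(R^2\alpha')'}{\alpha R^2},\qquad
{\rm Ric}(e_t+e_r,e_t+e_r)=-\frac{2\alpha}{R}\Big(\frac{R'}{\alpha}\Big)' ,
\]
and both are non-negative. The first gives $\alpha'\ge0$. The second gives
$R'>0$, since $R$ would otherwise be bounded. Theorem \ref{sph}(a) then
applies.

\subsection{Space-times without symmetry}

Without spherical symmetry, the strong energy condition no longer excludes
solitons. Consider the Majumdar--Papapetrou metric \cite{Majumdar,Papapetrou}
on $\R\times\R^3$,
\begin{equation}\label{mp}
ds^2=-H_\epsilon^{-2}dt^2+H_\epsilon^2\,dx^2,\qquad
H_\epsilon=1+\sum_i\frac{m_i}{\sqrt{|x-p_i|^2+\epsilon^2}},
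\end{equation}
with finitely many distinct centres $p_i$ and masses $m_i>0$. For
$\epsilon>0$ it is smooth and has no horizon. It solves the Einstein--Maxwell
equations with charged dust of positive density
$-\Delta H_\epsilon/4\pi H_\epsilon^3$ \cite{Das}, so it obeys the strong and
dominant energy conditions.

\begin{theorem}\label{MP}
If the centres lie on a line, then no positive potential has a soliton in
(\ref{mp}), for any $\epsilon>0$. If they do not, then for every sufficiently
small $\epsilon>0$ some positive potential has a soliton.
\end{theorem}

\begin{proof}
Here $g$ is Euclidean and $\rho=H_\epsilon^2$. If the centres lie on the
third axis, take $X=(x_1,x_2,0)$. Then $P(X)={\rm diag}(0,0,2)$ and
$XH_\epsilon\ge1-H_\epsilon$, so
$\mu=2H_\epsilon(H_\epsilon+XH_\epsilon)>0$. This proves the first claim.

Now let $p_1,p_2,p_3$ be non-collinear. By Theorem \ref{main}, it suffices to
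show that there is no non-zero virial field for small $\epsilon$. Suppose
that there are such fields along a sequence $\epsilon\to0$, and normalize
them in $L^1(B_1)$. Lemma \ref{har}(b), which does not involve $\rho$, gives
a limit $X\ne0$. It satisfies $P(X)\ge0$ on $\R^3$, and $\dv(H_0^2X)\ge0$
away from the centres.

In three dimensions $2DX=(\tr P)g-P\ge0$. By mollification, $X$ is monotone:
\[
\big(X(x)-X(y)\big)\cdot(x-y)\ge0
\]
at all Lebesgue points. Taking for $y$ the vertices of a large simplex around
$x$ shows that $X$ is locally bounded.

\medskip
\emph{Step 1: $X$ points away from each centre.} Put the centre at the origin
and write $x=r\omega$. By monotonicity, $X(r\omega)\cdot\omega$ decreases to
a limit $\xi(\omega)$ as $r\downarrow0$, for almost every $\omega$, and
$\xi(\omega)+\xi(-\omega)\ge0$.

As $t\downarrow0$, a subsequence of the fields $X(tx)$ converges locally
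weak-$*$ to a bounded field $X_0$. On $\R^3\setminus\{0\}$ it satisfies
\[
DX_0\ge0,\qquad \dv(r^{-2}X_0)\ge0,\qquad x\cdot X_0=f:=r\,\xi(\omega).
\]
We have $DX_0(x,x)=x\cdot\nabla f-f=0$. Since $DX_0\ge0$, it follows that
\[
0=2DX_0(x,\cdot)=(x\cdot\nabla)X_0-X_0+\nabla f .
\]
As $\nabla f$ is homogeneous of degree zero, the distribution $X_0-\nabla f$
is homogeneous of degree one. Thus $X_0(tx)=\nabla f+t(X_0-\nabla f)$ for all
$t>0$, and boundedness forces $X_0=\nabla f$. Then
\[
0\le\dv(r^{-2}\nabla f)=r^{-3}\Delta_\omega\xi .
\]
So $\xi$ is constant on the sphere, and the constant is non-negative. We
conclude that
\begin{equation}\label{away}
X(x)\cdot(x-p_i)\ge0\quad\text{almost everywhere, for every }i .
\end{equation}

\emph{Step 2: $X$ vanishes.} Use coordinates $x=(y,z)\in\R^2\times\R$ in
which the triangle $p_1p_2p_3$ lies in $z=0$, and write $X=(X_\parallel,X_z)$.
For $y$ inside the triangle, with barycentric coordinates $\beta_i(y)>0$,
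\[
\sum_{i=1}^3\beta_i(y)\,X\cdot(x-p_i)=zX_z .
\]
Every term on the left is non-negative by (\ref{away}), and the vectors
$y-p_i$ span the plane. So, for $y$ in a compact subset of the open triangle,
\[
zX_z\ge0,\qquad |X_\parallel|\le C|z|\,|X_z| .
\]

The inequality $P_{zz}\ge0$ says that $\partial_zX_z\le\dv_yX_\parallel$. Let
$\eta(y)\ge0$ be a bump function in the triangle, and let
$Z_t={\rm supp}\,\eta\times(-t,t)$. Multiply by $\eta$ and integrate over
$Z_t$. Since $X_z$ has the sign of $z$, for almost every $t$ we get
\[
\int\eta\,\big(|X_z(y,t)|+|X_z(y,-t)|\big)\,dy
\le\int_{Z_t}|\nabla\eta|\,|X_\parallel|\le Ct\int_{Z_t}|X_z| .
\]
One more integration in $t$ gives
$\int_{Z_t}\eta|X_z|\le Ct^2\int_{Z_t}|X_z|$. Iterating with nested bump
functions, we find that
\[
\int_{B_t}|X|=O(t^j)\quad\text{for every }j,
\]
where $B_t$ is centred at an interior point of the triangle.

In flat space, Lemma \ref{har}(a) holds at every scale with the same constant
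$C$. Hence, for any $R$,
\[
\int_{B_R}|X|\le C^l\int_{B_{2^{-l}R}}|X|\longrightarrow0
\qquad(l\to\infty).
\]
So $X=0$, a contradiction.
\end{proof}

\section{Conclusion}

On a static background that is spatially closed or asymptotically flat,
Derrick's theorem holds precisely when there is a non-trivial virial field.
The question raised in \cite{GS}, which concerns all systems of scalar fields
with a positive potential, is thereby reduced to the two linear inequalities
(\ref{vir}). Every closed universe fails this test. So do some asymptotically
flat space-times of trivial topology, including solutions of the Einstein
equations that obey the usual energy conditions.

The potential in Theorem \ref{main} depends on the space-time and is not
explicit, and we have not tried to minimize the number of fields. The
back-reaction of the fields is neglected, and horizons are excluded. Theorem
\ref{sph} decides stability for spherical stars and shows that its threshold
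can differ from the threshold for existence. A corresponding stability
criterion without symmetry is not obtained here.

\begin{thebibliography}{99}
\bibitem{Derrick} G.~H. Derrick, J. Math. Phys. {\bf 5} (1964) 1252.
\bibitem{GS} J.~A. Gonz\'alez and D. Sudarsky, \emph{Scalar solitons in a
4-dimensional curved space-time}, arXiv preprint (February 2001).
\bibitem{Hartmann} B. Hartmann et al., \emph{Real scalar field
kink(-antikink)s and their perturbation spectra in a closed universe},
arXiv:1908.09684.
\bibitem{CGGM} R. Caju, P. Gaspar, M.~A.~M. Guaraco and H. Matthiesen,
\emph{Ground states of semilinear elliptic equations}, arXiv:2006.10607.
\bibitem{AP} G. Alestas and L. Perivolaropoulos, Phys. Rev. D {\bf 99} (2019)
064026, arXiv:1901.06659.
\bibitem{Palmer} T.~N. Palmer, J. Phys. A {\bf 12} (1979) L17.
\bibitem{CR} S. Carloni and J.~L. Rosa, Phys. Rev. D {\bf 100} (2019) 025014,
arXiv:1906.00702.
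\bibitem{Mandal} S. Mandal, \emph{Solitons in curved spacetime},
arXiv:2201.00510.
\bibitem{PS} P. Pucci and J. Serrin, Indiana Univ. Math. J. {\bf 35} (1986) 681.
\bibitem{Reichel} W. Reichel, \emph{Uniqueness Theorems for Variational
Problems by the Method of Transformation Groups} (Springer, 2004).
\bibitem{Tao} T. Tao, \emph{Finite time blowup for a supercritical defocusing
nonlinear wave system}, arXiv:1602.08059.
\bibitem{Sullivan} D. Sullivan, Invent. Math. {\bf 36} (1976) 225.
\bibitem{TS} R. Temam and G. Strang, Arch. Rational Mech. Anal. {\bf 75}
(1980) 7.
\bibitem{Temam} R. Temam, \emph{Mathematical Problems in Plasticity}
(Gauthier-Villars, 1985), Chapter II.
\bibitem{Aronszajn} N. Aronszajn, J. Math. Pures Appl. {\bf 36} (1957) 235.
\bibitem{Nash} J. Nash, Ann. of Math. {\bf 63} (1956) 20.
\bibitem{KS} R.~V. Kohn and P. Sternberg, Proc. Roy. Soc. Edinburgh A
{\bf 111} (1989) 69.
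\bibitem{LS} H.~B. Lawson and J. Simons, Ann. of Math. {\bf 98} (1973) 427.
\bibitem{Xin} Y.~L. Xin, Duke Math. J. {\bf 47} (1980) 609.
\bibitem{Sudarsky} D. Sudarsky, Class. Quantum Grav. {\bf 12} (1995) 579.
\bibitem{Bardeen} J.~M. Bardeen, in \emph{Proceedings of GR5} (Tbilisi, 1968),
p.~174.
\bibitem{Majumdar} S.~D. Majumdar, Phys. Rev. {\bf 72} (1947) 390.
\bibitem{Papapetrou} A. Papapetrou, Proc. Roy. Irish Acad. A {\bf 51} (1947) 191.
\bibitem{Das} A. Das, Proc. Roy. Soc. London A {\bf 267} (1962) 1.
\end{thebibliography}

\end{document}
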